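\documentclass[11pt, twoside, leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\BV}{\dot{\mathrm{BV}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf\Large A Dimension Formula for
Brezis--Seeger--Van Schaftingen--Yung Functionals
on Functions of Bounded Variation
\footnotetext{\hspace{-0.35cm} 2020 {\it Mathematics Subject Classification}.
Primary 26B30; Secondary 46E35, 28A80, 40E05.\endgraf
{\it Key words and phrases.} bounded variation, Cantor part,
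Brezis--Seeger--Van Schaftingen--Yung formula, local dimension,
self-similar measure.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad
Let $\gamma\in\R\setminus[-1,0]$ and let $f$ be a function of bounded
variation on $\Rn$. We determine how the Cantor part of $Df$ enters the limit of
$$
\lambda\iint_{\{|f(x)-f(y)|>\lambda|x-y|^{1+\gamma}\}}|x-y|^{\gamma-n}\,dx\,dy,
$$
where $\lambda\to\infty$ if $\gamma>0$ and $\lambda\to0^+$ if $\gamma<-1$.
Whenever the local dimension $d_f$ of $|Df|$ exists almost everywhere,
this functional converges in logarithmic mean to
$$
\kappa_n\int_{\Rn}\frac{d|Df|(z)}{|\gamma+n-d_f(z)|},
$$
with $\kappa_n$ the usual spherical constant. The known coefficients of the
absolutely continuous and the jump parts are the cases $d_f=n$ and $d_f=n-1$,
and the exceptional range $[-1,0]$ is the set of possible poles.
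We also prove an asymptotic formula valid for every $f$ of bounded variation,
and deduce that the logarithmic limit exists for all $\gamma$ if and only if
the local dimension exists in distribution. As applications, we evaluate the
ordinary limit for non-lattice self-similar functions and, when $\gamma<-1$,
we find the best constant in the weak-type inequality and the ordinary limit
for functions without Cantor part.}
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

For $\gamma\in\R$, $\lambda\in(0,\infty)$, and a measurable function
$f:\Rn\to\R$, let
$$
E_{\lambda,\gamma}[f]:=\left\{(x,y)\in\Rn\times\Rn:\ x\neq y,\
|f(x)-f(y)|>\lambda|x-y|^{1+\gamma}\right\}.
$$
Given a nonnegative function $\omega$ on $\Rn$, the
\emph{Brezis--Seeger--Van Schaftingen--Yung functional} is
\begin{equation}\label{Phi}
\Phi_\gamma(\lambda;f,\omega):=\lambda\int_{\Rn}\left[\int_{\Rn}
\one_{E_{\lambda,\gamma}[f]}(x,y)|x-y|^{\gamma-n}\,dy\right]\omega(x)\,dx,
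\end{equation}
and $\omega$ is dropped from the notation when $\omega\equiv1$.
The case $\gamma=-1$ goes back to Nguyen \cite{n06} and the case $\gamma=n$
to Brezis, Van Schaftingen, and Yung \cite{bvy}. Write
$\lambda\to\lambda_\gamma$ for $\lambda\to\infty$ if $\gamma>0$ and for
$\lambda\to0^+$ if $\gamma<0$. Brezis et al.\ \cite{bsvy} proved that, if
$\gamma\in\R\setminus[-1,0]$ and $f\in\dot W^{1,1}(\Rn)$, then
\begin{equation}\label{W11}
\lim_{\lambda\to\lambda_\gamma}\Phi_\gamma(\lambda;f)
=\frac{\kappa_n}{|\gamma|}\int_{\Rn}|\nabla f(x)|\,dx,
\qquad\kappa_n:=\int_{\Sn}|\theta_1|\,d\theta.
\end{equation}
Zhu, Yang, and Yuan \cite{zyy} carried such limiting identities over to
ball Banach function spaces $X$, and Li et al.\ \cite{lyyzz} treated the
endpoint case left open there. The functional \eqref{Phi} is the one of
\cite{zyy} with $X=L^1_\omega(\Rn)$ and $q=1$. In these identities the gradient
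is a function, and the limit is a fixed multiple of its norm.

At the $L^1$ endpoint, however, the natural domain is larger. By
\cite[Theorem~1.4]{bsvy}, for $\gamma\notin[-1,0]$ the functional
$\Phi_\gamma(\cdot\,;f)$ of a locally integrable $f$ is bounded precisely when
$f$ belongs to $\BV(\Rn)$, that is, when $Df$ is a finite measure.
Poliakovsky \cite{pol} asked whether \eqref{W11} persists on this space, and
Brezis et al.\ \cite[Proposition~1.2]{bsvy} showed that it does not.
The problem is then to find what replaces it. Let $Df=D^af+D^jf+D^cf$ be the
decomposition into the absolutely continuous, the jump, and the Cantor parts,
and let $D^sf:=D^jf+D^cf$. Define
\begin{equation}\label{L0}
L^0_\gamma(f):=\frac{\kappa_n}{|\gamma|}|D^af|(\Rn)
+\frac{\kappa_n}{|\gamma+1|}|D^sf|(\Rn).
\end{equation}
For $\gamma>0$, Picenni \cite{p24} proved that the limit is $L^0_\gamma(f)$
if $D^cf=0$. Lahti \cite[Theorem~1.1]{l23}, improving a bound of \cite{p24},
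proved that
\begin{equation}\label{lahti}
\liminf_{\lambda\to\infty}\Phi_\gamma(\lambda;f)\ge L^0_\gamma(f)
\quad\text{for any }\gamma>0\text{ and }f\in\BV(\Rn).
\end{equation}
He also built a Cantor-type function for which \eqref{lahti} is an equality and
the limit does not exist. Gobbino and Picenni \cite[Remark~1.2]{gp} singled
out functions with a Cantor part as the remaining case of the pointwise
convergence problem for $\gamma>0$. To our knowledge, the only general
information on the contribution of $D^cf$ has so far been in the form of
inequalities. For negative $\gamma$ less is known: the recent account
\cite[Section~1.1]{p26} records no limit formula on $\BV(\Rn)$, even when
$D^cf=0$. The $\Gamma$-limits found in \cite{ll,lyyyz} answer a different
question, because there $f$ is allowed to vary with $\lambda$.

In this article we identify the missing contribution. It is governed by the
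\emph{local dimension}
$$
d_f(z):=\lim_{r\to0^+}\frac{\log|Df|(B(z,r))}{\log r}.
$$
In view of Lahti's example some averaging in $\lambda$ is unavoidable. For
$\gamma\ne0$ we let $\iota:=\operatorname{sgn}\gamma$ and define the
\emph{logarithmic limit}
\begin{equation}\label{loglim}
\mathcal L_\gamma(f,\omega):=\lim_{S\to\infty}\frac1S\int_0^S
\Phi_\gamma(e^{\iota s};f,\omega)\,ds.
\end{equation}
It agrees with the ordinary limit whenever the latter exists.
Our main result (Theorem~\ref{main}) states that, if $\gamma\notin[-1,0]$ and
$d_f$ exists $|Df|$-almost everywhere, then
\begin{equation}\label{formula}
\mathcal L_\gamma(f,\omega)=\kappa_n\int_{\Rn}
\frac{\omega(z)}{|\gamma+n-d_f(z)|}\,d|Df|(z)
\end{equation}
for any bounded continuous $\omega\ge0$. The two coefficients in \eqref{L0} are
thus the values at $d_f=n$ and $d_f=n-1$ of a single function. For the
classical Cantor function, \eqref{formula} gives
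$2/|\gamma+1-\frac{\log2}{\log3}|$.

Formula \eqref{formula} follows from an asymptotic formula that holds for
every $f\in\BV(\Rn)$ (Theorem~\ref{asym}). The latter also gives a converse
(Theorem~\ref{iff}): $\mathcal L_\gamma(f)$ exists for all
$\gamma\notin[-1,0]$ if and only if the local dimension exists in distribution.
In that case $\gamma\mapsto\mathcal L_\gamma(f)$ is, up to a constant and a
shift, the Stieltjes transform of this distribution, and hence determines it.
Moreover, since $d_f$ takes its values in $[n-1,n]$, the possible poles of
\eqref{formula} fill exactly the exceptional range $[-1,0]$. We show in
Theorem~\ref{exc} that they are real obstructions. This accounts for the
appearance of sets of dimension $\gamma+1$ in the counterexamples of \cite{bsvy}.

The proof runs as follows. A Mellin transform in $\lambda$ turns \eqref{Phi}
into an integral over scales $t$ of a statistic of the difference quotient
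$q_t=|f(x+t\theta)-f(x)|/t$, taken with respect to the measure
$q_t\,dx\,d\theta$. We couple this measure with $\kappa_n|Df|$ in such a way
that $q_t$ and the density $t^{-n}|Df|(B(z,t))$ are comparable outside a set of
small measure, uniformly in $t$. The coupling replaces the blow-up analysis,
which has no limit at a Cantor point. Logarithmic averages are a familiar
device in fractal geometry (see Bedford and Fisher \cite{bf}), and our treatment
of self-similar functions adapts the renewal method of Lalley \cite{lal}.

The rest of the article is arranged in four sections.

Section~\ref{s2} collects the required facts on $\BV(\Rn)$ and on local
dimensions. Section~\ref{s3} contains the proofs of the results described above.

In Section~\ref{s4} we turn to ordinary limits. For $\gamma<-1$ we find the best
constant in the weak-type inequality, prove the counterpart of \eqref{lahti},
and obtain the limit when $D^cf=0$ (Theorem~\ref{neg}). We then characterize
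the functions for which $\Phi_\gamma(\cdot\,;f)$ tends to $L_\gamma^0(f)$ in
logarithmic mean (Corollary~\ref{rigid}).

In Section~\ref{s5} we consider specific functions. For non-lattice
self-similar functions \eqref{formula} holds as an ordinary limit
(Theorem~\ref{ss}). For thin lattice Cantor functions it does not
(Proposition~\ref{thin}), and for a generic $f$ even the logarithmic limit
fails to exist (Theorem~\ref{generic}). Thus neither the averaging nor the
hypothesis on $d_f$ can be dropped. We do not obtain a criterion for the
existence of the ordinary limit for an arbitrary individual $f$.

We close this introduction by fixing notation. Balls $B(z,r)$ are open,
$|E|$ is the Lebesgue measure of $E$, and $T_\#\mu$ is the image of a measure
$\mu$ under a map $T$. The sphere $\Sn$ carries its surface measure, which is
the counting measure if $n=1$; thus $\kappa_1=2$. We write $\|f\|:=|Df|(\Rn)$
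for the semi-norm of $\BV(\Rn)$ and $a_+:=\max\{a,0\}$. A \emph{weight} is a
bounded, continuous, nonnegative function on $\Rn$. The symbol $A\lesssim B$
means $A\le CB$ with a constant $C$ independent of the variables under
consideration, and $A\sim B$ means $A\lesssim B\lesssim A$.

\section{Functions of Bounded Variation and Local Dimensions}\label{s2}

For $\gamma\notin[-1,0]$ we use two results of \cite{bsvy}. One is \eqref{W11},
which is part of \cite[Theorem~1.1]{bsvy}. The other is the following estimate
from \cite[Theorem~1.4(i)]{bsvy}.

\begin{lemma}\label{bound}
If $\gamma\in\R\setminus[-1,0]$, then $\Phi_\gamma(\lambda;f)\le C\|f\|$ for any
$\lambda\in(0,\infty)$ and $f\in\BV(\Rn)$, where $C$ depends only on $n$ and $\gamma$.
\end{lemma}

For $\eps\in(0,\frac12)$, the \emph{Abel means} of the functional are
$$
A^\pm_\eps(f,\omega):=\eps\int_0^\infty e^{-\eps s}
\Phi_\gamma(e^{\pm s};f,\omega)\,ds,
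$$
and $A_\eps$ denotes the one whose sign is that of $\gamma$. Karamata's theorem
\cite[Section~XIII.5]{fel} says that, for a nonnegative measurable $F$ and
$L\in[0,\infty)$, one has $\eps\int_0^\infty e^{-\eps s}F(s)\,ds\to L$ as
$\eps\to0^+$ if and only if $\frac1S\int_0^SF(s)\,ds\to L$ as $S\to\infty$. Hence
\begin{equation}\label{karamata}
\mathcal L_\gamma(f,\omega)=L\quad\Longleftrightarrow\quad
\lim_{\eps\to0^+}A_\eps(f,\omega)=L.
\end{equation}
Let $\overline L_\gamma(f)$ and $\underline L_\gamma(f)$ be the upper and the lower
limits of $\Phi_\gamma(\lambda;f)$ as $\lambda\to\lambda_\gamma$.

\begin{lemma}\label{cont}
Let $\gamma\in\R\setminus[-1,0]$. Then $\overline L_\gamma$ and
$\underline L_\gamma$ are continuous on $\BV(\Rn)$. Moreover, if $\omega$ is a
weight and $\|f-f_k\|\to0$, then
$$
\lim_{k\to\infty}\limsup_{\eps\to0^+}|A_\eps(f,\omega)-A_\eps(f_k,\omega)|=0.
$$
\end{lemma}

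\begin{proof}
For $\delta\in(0,1)$ we have $E_{\lambda,\gamma}[f]\subset
E_{(1-\delta)\lambda,\gamma}[f_k]\cup E_{\delta\lambda,\gamma}[f-f_k]$.
Lemma~\ref{bound} therefore gives
$$
\Phi_\gamma(\lambda;f,\omega)\le\frac{\Phi_\gamma((1-\delta)\lambda;f_k,\omega)}
{1-\delta}+\frac{C}{\delta}\|\omega\|_{L^\infty}\|f-f_k\|,
$$
and the same holds with $f$ and $f_k$ interchanged. A fixed translation of a
bounded function of $s$ does not change its upper and lower limits, and changes
its Abel means by $O(\eps)$. Now let $k\to\infty$ and then $\delta\to0^+$.
\end{proof}

\begin{lemma}\label{dense}
Bounded functions $f$ with compactly supported $Df$ are dense in $\BV(\Rn)$.
\end{lemma}

\begin{proof}
If $n=1$, take a primitive of the restriction of $Df$ to $[-R,R]$. If $n\ge2$,
we may subtract a constant so that $f\in L^{n/(n-1)}(\Rn)$; see
\cite[Theorem~3.47]{afp}. By the coarea formula the truncations of $f$ converge
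to $f$ in the semi-norm, so we may assume that $f$ is bounded. Let
$\eta\in C_{\rm c}^\infty(B(0,2))$ satisfy $0\le\eta\le1$ and equal $1$ on $B(0,1)$.
By the H\"older inequality,
$$
\|f-\eta(\cdot/R)f\|\lesssim|Df|(\{|x|\ge R\})+\|f\|_{L^{n/(n-1)}(\{|x|\ge R\})},
$$
which tends to $0$ as $R\to\infty$.
\end{proof}

\begin{definition}
Let $f\in\BV(\Rn)$ and let $z$ belong to the support of $|Df|$. The
\emph{lower} and the \emph{upper local dimensions} $\underline d_f(z)$ and
$\overline d_f(z)$ are the lower and the upper limits, as $r\to0^+$, of
\begin{equation}\label{ratio}
\frac{\log|Df|(B(z,r))}{\log r}.
\end{equation}
For $r\in(0,1)$, the \emph{dimension at scale $r$}, denoted by $d_f(z,r)$, is
the point of $[n-1,n]$ nearest to \eqref{ratio}.
\end{definition}

\begin{lemma}\label{dim}
Let $f,g\in\BV(\Rn)$.
\begin{enumerate}
\item[\rm(i)] For $|Df|$-almost every $z$, we have
$n-1\le\underline d_f(z)\le\overline d_f(z)\le n$. Hence the difference between
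$d_f(z,r)$ and \eqref{ratio} tends to $0$ as $r\to0^+$.
\item[\rm(ii)] If a finite measure $\mu_0$ is absolutely continuous with respect
to both $|Df|$ and $|Dg|$, then $d_f(z,r)-d_g(z,r)\to0$ for $\mu_0$-almost every $z$.
\item[\rm(iii)] We have $d_f=n$ almost everywhere for $|D^af|$, and $d_f=n-1$
almost everywhere for $|D^jf|$.
\item[\rm(iv)] The function $\tau\mapsto\tau\,d_f(z,e^{-\tau})$ is nondecreasing
on $(0,\infty)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu:=|Df|$. By the Besicovitch differentiation theorem,
$r^n/\mu(B(z,r))$ has a finite limit for $\mu$-almost every $z$. The set where
$\limsup_{r\to0^+}r^{1-n}\mu(B(z,r))=\infty$ is $\mathcal H^{n-1}$-null by
\cite[Theorem~2.56]{afp}, and hence $\mu$-null by \cite[Lemma~3.76]{afp}.
This proves (i). If $\mu_0\ll\mu$, then $\mu_0(B(z,r))/\mu(B(z,r))$ has a limit
in $(0,\infty)$ for $\mu_0$-almost every $z$, which gives (ii). It also gives
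(iii), because $|D^af|$ has a positive finite $n$-dimensional density and the
rectifiable measure $|D^jf|$ has a positive finite $(n-1)$-dimensional density,
each almost everywhere with respect to itself. Finally, the function in (iv) is
the median of the nondecreasing functions $(n-1)\tau$, $n\tau$, and
$-\log\mu(B(z,e^{-\tau}))$.
\end{proof}

\section{Dimension Formulae}\label{s3}

\subsection{An Asymptotic Formula on the Whole of $\BV(\Rn)$}

For $\gamma\in\R\setminus[-1,0]$, define
$$
R_\eps(f,\omega):=\kappa_n\int_0^\infty\int_{\Rn}\omega(z)
e^{-\sigma|\gamma+n-d_f(z,e^{-\sigma/\eps})|}\,d|Df|(z)\,d\sigma.
$$
The exponential is at most $e^{-\beta\sigma}$, where
$\beta:=\operatorname{dist}(\gamma,[-1,0])>0$. The next theorem needs no
assumption on the local dimensions.

\begin{theorem}\label{asym}
Let $\gamma\in\R\setminus[-1,0]$, $f\in\BV(\Rn)$, and $\omega$ be a weight. Then
$$
\lim_{\eps\to0^+}\left[A_\eps(f,\omega)-R_\eps(f,\omega)\right]=0.
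$$
\end{theorem}

To prove it, we first compare difference quotients with the density of
$\mu:=|Df|$. For $t\in(0,\infty)$ and $(x,\theta)\in\Rn\times\Sn$, let
$$
q_t(x,\theta):=\frac{|f(x+t\theta)-f(x)|}{t}\quad\text{and}\quad
dm_t:=q_t(x,\theta)\,dx\,d\theta.
$$
Write $Df=\nu\mu$ with $|\nu|=1$. On $\Rn\times\Sn\times[0,1]$ we consider the
measure and the maps
$$
d\Pi(z,\theta,\rho):=|\theta\cdot\nu(z)|\,d\mu(z)\,d\theta\,d\rho
\quad\text{and}\quad\pi_t(z,\theta,\rho):=(z-\rho t\theta,\theta).
$$
The $z$-marginal of $\Pi$ is $\kappa_n\mu$.

\begin{lemma}\label{couple}
Let $f\in\BV(\Rn)$. There exist measures $\Pi_t\le\Pi$, $t\in(0,\infty)$, such
that $(\pi_t)_\#\Pi_t=m_t$ and the total mass of $\Pi-\Pi_t$ tends to $0$ as
$t\to0^+$. Moreover, the function
$$
X_t(z,\theta,\rho):=\log\frac{q_t(z-\rho t\theta,\theta)}{t^{-n}\mu(B(z,t))}
$$
satisfies, for any $t,K\in(0,\infty)$ and with $C$ depending only on $n$,
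\begin{equation}\label{tight}
\Pi_t(\{|X_t|>K\})\le Ce^{-\frac K{2n}}\|f\|.
\end{equation}
\end{lemma}

\begin{proof}
For each $\theta$, the signed measure $t^{-1}[f(x+t\theta)-f(x)]\,dx$ is the
average over $\rho\in[0,1]$ of the images of $\theta\cdot Df$ under
$z\mapsto z-\rho t\theta$. Hence $m_t\le(\pi_t)_\#\Pi$. Let $w_t\in[0,1]$ be the
density of $m_t$ with respect to $(\pi_t)_\#\Pi$, and let
$\Pi_t:=(w_t\circ\pi_t)\Pi$. Then $(\pi_t)_\#\Pi_t=m_t$. As $t\to0^+$, the above
signed measures converge to $\theta\cdot Df$ as distributions. By the lower
semicontinuity of the total variation and the Fatou lemma, the mass of $m_t$
tends to $\kappa_n\|f\|$, which is the mass of $\Pi$.

We now prove \eqref{tight}. Write $x:=z-\rho t\theta$, so that $|x-z|\le t$.
If $X_t<-K$, then $q_t(x,\theta)<e^{-K}t^{-n}\mu(B(x,2t))$. Therefore
\begin{equation}\label{low}
\Pi_t(\{X_t<-K\})\le e^{-K}\int_{\Sn}\int_{\Rn}t^{-n}\mu(B(x,2t))\,dx\,d\theta
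\lesssim e^{-K}\|f\|.
\end{equation}

For the other side, let $M_t(x):=t^{-n}\mu(B(x,3t))$ and $p:=1+\frac1n$. Cover
$\Rn$ by balls $B_j$ of radius $t$ whose doubles $2B_j$ have bounded overlap. If
$x\in B_j$, then $x$ and $x+t\theta$ lie in $2B_j$, and $2B_j\subset B(x,3t)$.
The Sobolev--Poincar\'e inequality \cite[Remark~3.50]{afp} gives
$$
\int_{B_j}q_t(x,\theta)^p\,dx\lesssim t^{-p}\int_{2B_j}|f-f_{2B_j}|^p\,dx
\lesssim t^n\left[t^{-n}\mu(2B_j)\right]^p,
$$
where $f_{2B_j}$ is the mean of $f$ over $2B_j$. On $B_j$ we have
$M_t\ge t^{-n}\mu(2B_j)$, and balls with $\mu(2B_j)=0$ carry no $m_t$-mass.
Summing over $j$, we obtain
\begin{equation}\label{moment}
\int\left(\frac{q_t}{M_t}\right)^{1/n}dm_t\lesssim\sum_j\mu(2B_j)\lesssim\|f\|.
\end{equation}
Next, cover $\Rn$ by balls $B(y_j,t/2)$ such that the balls $B(y_j,5t)$ have
bounded overlap. For $z\in B(y_j,t/2)$ we have $B(y_j,t/2)\subset B(z,t)$ and
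$B(z,4t)\subset B(y_j,5t)$. Thus,
\begin{equation}\label{doubling}
\int_{\Rn}\frac{\mu(B(z,4t))}{\mu(B(z,t))}\,d\mu(z)
\le\sum_j\mu(B(y_j,5t))\lesssim\|f\|.
\end{equation}
Since $B(x,3t)\subset B(z,4t)$, the inequality $X_t>K$ forces either
$q_t(x,\theta)>e^{K/2}M_t(x)$ or $\mu(B(z,4t))>e^{K/2}\mu(B(z,t))$.
By \eqref{moment}, \eqref{doubling}, and the Chebyshev inequality,
$\Pi_t(\{X_t>K\})\lesssim e^{-K/(2n)}\|f\|$. Together with \eqref{low}, this
proves \eqref{tight}.
\end{proof}

For $t\in(0,1)$ let $Y_t:=\log q_t/\log(1/t)$, which is finite $m_t$-almost
everywhere.

\begin{proposition}\label{law}
Let $f\in\BV(\Rn)$, $\omega$ be a weight, and $\varphi:\R\to\R$ be bounded and
uniformly continuous. Then, as $t\to0^+$,
$$
\int\omega(x)\varphi(Y_t)\,dm_t
-\kappa_n\int_{\Rn}\omega(z)\varphi(n-d_f(z,t))\,d\mu(z)\to0.
$$
In particular, $m_t(\{Y_t\notin[-\delta,1+\delta]\})\to0$ for any $\delta>0$.
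\end{proposition}

\begin{proof}
By Lemma~\ref{couple}, the first integral equals
$\int\omega(z-\rho t\theta)\varphi(Y_t\circ\pi_t)\,d\Pi_t$. We have
$$
Y_t\circ\pi_t-[n-d_f(z,t)]=\frac{X_t}{\log(1/t)}
+\left[d_f(z,t)-\frac{\log\mu(B(z,t))}{\log t}\right].
$$
By \eqref{tight}, Lemma~\ref{dim}(i), and $\Pi_t\le\Pi$, the $\Pi_t$-measure of
the set where this quantity exceeds a given $\delta>0$ in absolute value tends
to $0$. So, with an error $o(1)$, we may replace $Y_t\circ\pi_t$ by
$n-d_f(z,t)$. We may then replace $\Pi_t$ by $\Pi$ and, by dominated convergence,
$\omega(z-\rho t\theta)$ by $\omega(z)$. This gives the first assertion. For the
second, take $\omega\equiv1$ and a nonnegative $\varphi$ that vanishes on $[0,1]$
and equals $1$ outside $[-\delta,1+\delta]$.
\end{proof}

We now express the Abel means through $m_t$. In this computation $\gamma$ is any
real number. Let $Z_t:=\log(t^{-\gamma}q_t)$. The pair $(x,x+t\theta)$ belongs to
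$E_{e^s,\gamma}[f]$ if and only if $Z_t>s$, and then $e^st^\gamma=e^{s-Z_t}q_t$.
Polar coordinates give
$$
\Phi_\gamma(e^s;f,\omega)=\int_0^\infty\int\omega(x)e^{s-Z_t}
\one_{\{Z_t>s\}}\,dm_t\,\frac{dt}t.
$$
Integrating in $s$ and substituting $t=e^{-\sigma/\eps}$, we find that
\begin{equation}\label{AB}
A^\pm_\eps(f,\omega)=\int_{\R}B_\eps^\pm(\sigma)\,d\sigma,\qquad
B^\pm_\eps(\sigma):=\int\omega(x)\psi_\eps^\pm(Z_t)\,dm_t\Big|_{t=e^{-\sigma/\eps}},
\end{equation}
where
$$
\psi^+_\eps(Z):=\frac{e^{-\eps Z}-e^{-Z}}{1-\eps}\one_{\{Z>0\}}
\quad\text{and}\quad
\psi^-_\eps(Z):=\frac{\min\{e^{\eps Z},e^{-Z}\}}{1+\eps}.
$$
For $\eps\in(0,\frac12)$ and any $Z\in\R$, one has
$|\psi^+_\eps(Z)+\psi_\eps^-(Z)-e^{-\eps|Z|}|\le3\eps$. If $\sigma>0$ and
$t=e^{-\sigma/\eps}$, then $\eps Z_t=\sigma(\gamma+Y_t)$. Hence
Proposition~\ref{law} with $\varphi(Y):=e^{-\sigma|\gamma+Y|}$ shows that, for
each fixed $\sigma>0$ and as $\eps\to0^+$,
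\begin{equation}\label{key}
B^+_\eps(\sigma)+B^-_\eps(\sigma)-\kappa_n\int_{\Rn}\omega(z)
e^{-\sigma|\gamma+n-d_f(z,e^{-\sigma/\eps})|}\,d\mu(z)\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{asym}]
Assume first that $f$ is bounded and $Df$ has compact support. Then the set
$\{q_t\neq0\}$ has $dx\,d\theta$-measure at most $C(1+t)$, and
$q_t\le2\|f\|_{L^\infty}/t$. Recall also that $m_t$ has mass at most
$\kappa_n\|f\|$. In the two cases below, $t=e^{-\sigma/\eps}$, and the implicit
constants may depend on $f$ and $\omega$ but not on $\eps$ or $\sigma$.

\emph{Case 1)} $\gamma>0$. Fix $\sigma>0$. By Proposition~\ref{law},
$m_t(\{Y_t<-\gamma/2\})\to0$, and outside this set
$\psi_\eps^-(Z_t)\le e^{-Z_t}\le t^{\gamma/2}$. Hence
$B_\eps^-(\sigma)\to0$, and \eqref{key} holds with $B_\eps^+$ alone. Using
$\psi_\eps^+(Z)\le2e^{-\eps Z}$ and $q^{1-\eps}\le q+\one_{\{q\ne0\}}$, we obtain
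$$
B^+_\eps(\sigma)\lesssim t^{\gamma\eps}\iint q_t^{1-\eps}\,dx\,d\theta
\lesssim e^{-\gamma\sigma}\quad\text{for }\sigma>0.
$$
Moreover, there exists $T>1$ such that $Z_t\le0$ for any $t\ge T$. Thus
$\int_{-\infty}^0B^+_\eps(\sigma)\,d\sigma\lesssim\eps\log T$. The conclusion
follows from \eqref{AB} and dominated convergence.

\emph{Case 2)} $\gamma<-1$. For fixed $\sigma>0$, Proposition~\ref{law} gives
$m_t(\{Z_t>0\})=m_t(\{Y_t>|\gamma|\})\to0$. Hence $B_\eps^+(\sigma)\to0$, and
\eqref{key} holds with $B_\eps^-$ alone. For $\sigma>0$,
$$
\psi^-_\eps(Z_t)\le e^{\eps Z_t}\le\left(2\|f\|_{L^\infty}t^{-1-\gamma}\right)^\eps
\lesssim e^{-|1+\gamma|\sigma},
$$
so that $B_\eps^-(\sigma)\lesssim e^{-|1+\gamma|\sigma}$. Since also
$\psi^-_\eps(Z_t)\le t^\gamma/q_t$, we have
\begin{equation}\label{large}
\int_{-\infty}^0B^-_\eps(\sigma)\,d\sigma\lesssim
\eps\int_1^\infty t^{\gamma}|\{q_t\ne0\}|\,\frac{dt}t\lesssim\eps.
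\end{equation}
Dominated convergence again gives the conclusion.

Now let $f\in\BV(\Rn)$ be arbitrary, and choose $f_k$ as in Lemma~\ref{dense}
with $\|f-f_k\|\to0$. Let $\mu_k$ be the minimum of the measures $|Df|$ and
$|Df_k|$. The masses of $|Df|-\mu_k$ and $|Df_k|-\mu_k$ are at most $\|f-f_k\|$.
By Lemma~\ref{dim}(ii) with $\mu_0:=\mu_k$ and dominated convergence,
$$
\limsup_{\eps\to0^+}|R_\eps(f,\omega)-R_\eps(f_k,\omega)|
\le\frac{2\kappa_n}{\beta}\|\omega\|_{L^\infty}\|f-f_k\|.
$$
Combining this, Lemma~\ref{cont}, and the result for $f_k$, and letting
$k\to\infty$, we complete the proof.
\end{proof}

\subsection{Value and Existence of the Logarithmic Limit}

The following is the main theorem of this article.

\begin{theorem}\label{main}
Let $\gamma\in\R\setminus[-1,0]$ and $f\in\BV(\Rn)$.
\begin{enumerate}
\item[\rm(i)] Assume that $d_f$ exists $|Df|$-almost everywhere. Then, for any
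weight $\omega$, the logarithmic limit exists and
$$
\mathcal L_\gamma(f,\omega)=\kappa_n\int_{\Rn}
\frac{\omega(z)}{|\gamma+n-d_f(z)|}\,d|Df|(z).
$$
If $\lim_{\lambda\to\lambda_\gamma}\Phi_\gamma(\lambda;f,\omega)$ exists, it has
the same value.
\item[\rm(ii)] In general, let $h_f$ be the smaller and $H_f$ the larger of
$|\gamma+n-\underline d_f|^{-1}$ and $|\gamma+n-\overline d_f|^{-1}$. Then
$$
\overline L_\gamma(f)\ge\kappa_n\int_{\Rn}h_f\,d|Df|\quad\text{and}\quad
\underline L_\gamma(f)\le\kappa_n\int_{\Rn}H_f\,d|Df|.
$$
\end{enumerate}
\end{theorem}

\begin{proof}
In the situation of (i), Lemma~\ref{dim}(i) and dominated convergence show that
$R_\eps(f,\omega)$ tends to the stated integral. Now apply Theorem~\ref{asym} and
\eqref{karamata}. For (ii), note that $a\mapsto|\gamma+n-a|$ is monotone on
$[n-1,n]$. By the Fatou lemma and its reverse form, all limit points of
$R_\eps(f)$ lie between the two integrals in (ii). By Theorem~\ref{asym} these are
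the limit points of $A_\eps(f)$, which lie in
$[\underline L_\gamma(f),\overline L_\gamma(f)]$.
\end{proof}

\begin{remark}
By Lemma~\ref{dim}(iii), the hypothesis of Theorem~\ref{main}(i) concerns only the
Cantor part, and the formula reads
$$
\mathcal L_\gamma(f)=\kappa_n\left[\frac{|D^af|(\Rn)}{|\gamma|}
+\frac{|D^jf|(\Rn)}{|\gamma+1|}+\int_{\Rn}\frac{d|D^cf|}{|\gamma+n-d_f|}\right].
$$
For $\gamma>0$, Theorem~\ref{main}(ii) complements \eqref{lahti} from above.
In particular, $\underline L_\gamma(f)\le\frac{\kappa_n}{\gamma}\|f\|$ for every
$f\in\BV(\Rn)$.
\end{remark}

We next determine exactly when the logarithmic limits exist. For $r\in(0,1)$, let
$\mathfrak m_{f,r}:=[d_f(\cdot,r)]_\#|Df|$, which is a measure on $[n-1,n]$.

\begin{theorem}\label{iff}
For $f\in\BV(\Rn)$, the following statements are equivalent:
\begin{enumerate}
\item[\rm(i)] $\mathcal L_\gamma(f)$ exists for every $\gamma\in\R\setminus[-1,0]$;
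\item[\rm(ii)] $\mathcal L_\gamma(f)$ exists for every $\gamma$ in a set
$\Gamma\subset\R\setminus[-1,0]$ that has an accumulation point in
$\R\setminus[-1,0]$;
\item[\rm(iii)] $\mathfrak m_{f,r}$ converges weakly, as $r\to0^+$, to a measure
$\mathfrak m_f$.
\end{enumerate}
In this case, for any $\gamma\in\R\setminus[-1,0]$,
\begin{equation}\label{stieltjes}
\mathcal L_\gamma(f)=\kappa_n\int_{[n-1,n]}\frac{d\mathfrak m_f(a)}{|\gamma+n-a|},
\end{equation}
and the values of $\mathcal L_\gamma(f)$ on $\Gamma$ determine $\mathfrak m_f$.
\end{theorem}

\begin{proof}
If (iii) holds, then $R_\eps(f)$ tends to the right-hand side of
\eqref{stieltjes} by dominated convergence. So (i) and \eqref{stieltjes} follow
from Theorem~\ref{asym} and \eqref{karamata}. Clearly (i) implies (ii).

Assume (ii). Passing to a subset, we may suppose that $\Gamma$ lies in one of the
two half-lines. Let $a_0:=n$ if $\Gamma\subset(0,\infty)$ and $a_0:=n-1$ if
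$\Gamma\subset(-\infty,-1)$. For $\gamma\in\Gamma$ and $a\in[n-1,n]$ we have
$|\gamma+n-a|=\beta+|a-a_0|$, where $\beta=\operatorname{dist}(\gamma,[-1,0])$. Thus
$$
R_\eps(f)=\kappa_n\int_0^\infty e^{-\beta\sigma}G_\eps(\sigma)\,d\sigma,\qquad
G_\eps(\sigma):=\int e^{-\sigma|a-a_0|}\,d\mathfrak m_{f,e^{-\sigma/\eps}}(a).
$$
Here $0\le G_\eps\le\|f\|$. By Lemma~\ref{dim}(iv), $e^{n\sigma}G_\eps(\sigma)$ is
nondecreasing in the first case, and $e^{-(n-1)\sigma}G_\eps(\sigma)$ is
nonincreasing in the second. By Helly's selection theorem, every sequence
$\eps_k\to0^+$ has a subsequence along which $G_{\eps_k}$ converges pointwise to a
bounded function with the same monotonicity property.

By (ii), \eqref{karamata}, and Theorem~\ref{asym}, the Laplace transforms of any
two such limits agree on a set with an accumulation point in $(0,\infty)$. They
are analytic, so the two limits agree almost everywhere. Fix one limit $G$. By
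monotonicity, every other limit agrees with $G$ at the continuity points of $G$.
Hence $G_\eps(\sigma)\to G(\sigma)$ as $\eps\to0^+$, for every $\sigma$ outside a
countable set. For these $\sigma$, the integral
$\int e^{-\sigma|a-a_0|}\,d\mathfrak m_{f,r}(a)$ therefore converges as $r\to0^+$.

The corresponding exponentials span a dense subspace of $C([n-1,n])$. Indeed, a
signed measure annihilating them has an entire Laplace transform with
non-isolated zeros, and so vanishes. As all the $\mathfrak m_{f,r}$ have mass
$\|f\|$, (iii) follows. Finally, the right-hand side of \eqref{stieltjes} is
analytic in $\gamma$ on each half-line, and its expansion at infinity gives all
the moments of $\mathfrak m_f$.
\end{proof}

\subsection{The Exceptional Range}

For $\gamma\in[-1,0]$, Lemma~\ref{bound} fails, but \eqref{AB} and \eqref{key}
remain available.

\begin{theorem}\label{exc}
Let $\gamma\in[-1,0]$ and $f\in\BV(\Rn)$, and assume that $d_f$ exists
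$|Df|$-almost everywhere. Let
$$
I_\gamma(f):=\kappa_n\int_{\Rn}\frac{d|Df|}{|\gamma+n-d_f|}\in[0,\infty].
$$
\begin{enumerate}
\item[\rm(i)] We have
$$
I_\gamma(f)\le\limsup_{\lambda\to0^+}\Phi_\gamma(\lambda;f)
+\limsup_{\lambda\to\infty}\Phi_\gamma(\lambda;f).
$$
In particular, $\Phi_\gamma(\cdot\,;f)$ is unbounded if $|Df|(\{d_f=n+\gamma\})>0$.
\item[\rm(ii)] If $\gamma<0$ and $f$ is compactly supported and H\"older continuous
with an exponent $\alpha\in(1+\gamma,1]$, then
$\mathcal L_\gamma(f)=I_\gamma(f)<\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{AB}, \eqref{key}, and the Fatou lemma,
$I_\gamma(f)\le\liminf_{\eps\to0^+}[A^+_\eps(f)+A^-_\eps(f)]$. Suppose that the
right-hand side in (i) is finite. Since $\Phi_\gamma(\lambda;f)/\lambda$ is
nonincreasing, $\Phi_\gamma(\cdot\,;f)$ is then bounded. The upper limit of each
Abel mean is therefore at most the corresponding upper limit in (i). This
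proves (i).

In (ii) we have $e^{Z_t}\lesssim t^{\alpha-1-\gamma}$. For fixed $\sigma>0$ it
follows that $B_\eps^+(\sigma)=0$ for small $\eps$. It also follows that
$B_\eps^-(\sigma)\lesssim e^{-(\alpha-1-\gamma)\sigma}$, uniformly in $\eps$ and
$\sigma>0$. Since $f$ has compact support, $|\{q_t\ne0\}|\lesssim1$, and so
\eqref{large} holds. By \eqref{key} and dominated convergence, $A^-_\eps(f)$ tends
to the finite limit $I_\gamma(f)$. We conclude by \eqref{karamata}.
\end{proof}

\begin{remark}
For $\gamma=-1$, Theorem~\ref{exc}(ii) concerns the functional of Nguyen
\cite{n06}. It shows that, on compactly supported H\"older functions of bounded
variation having a local dimension, the logarithmic limit of this functional is
$\kappa_n\int(d_f-n+1)^{-1}\,d|Df|$.
\end{remark}

\section{Applications to Ordinary Limits}\label{s4}

The following theorem is the analogue for $\gamma<-1$ of the results of Picenni
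\cite{p24} and Lahti \cite{l23}. The inequality goes in the direction opposite to
\eqref{lahti}.

\begin{theorem}\label{neg}
Let $\gamma\in(-\infty,-1)$ and $f\in\BV(\Rn)$. Then
$$
\sup_{\lambda\in(0,\infty)}\Phi_\gamma(\lambda;f)\le\frac{\kappa_n}{|\gamma+1|}\|f\|
\quad\text{and}\quad\overline L_\gamma(f)\le L^0_\gamma(f).
$$
If $D^cf=0$, then $\lim_{\lambda\to0^+}\Phi_\gamma(\lambda;f)=L^0_\gamma(f)$.
In particular, the constant $\kappa_n/|\gamma+1|$ is the best possible.
\end{theorem}

Its proof uses slicing and one more lemma. For $\theta\in\Sn$ and
$y\in\theta^\perp$, let $f_{\theta,y}(s):=f(y+s\theta)$. Polar coordinates give
\begin{equation}\label{slice1}
\Phi_\gamma(\lambda;f)=\frac12\int_{\Sn}\int_{\theta^\perp}
\Phi_\gamma(\lambda;f_{\theta,y})\,dy\,d\theta.
\end{equation}
By \cite[Theorems~3.103, 3.107, and 3.108]{afp}, for each $*\in\{a,j,c\}$,
\begin{equation}\label{slice2}
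\int_{\Sn}\int_{\theta^\perp}|D^*f_{\theta,y}|(\R)\,dy\,d\theta=\kappa_n|D^*f|(\Rn).
\end{equation}
If $\gamma\notin[-1,0]$, Lemma~\ref{bound} and \eqref{slice2} show that the
integrand in \eqref{slice1} has an integrable majorant independent of $\lambda$.

\begin{lemma}\label{add}
Let $\gamma\in\R\setminus[-1,0]$, and let $f_1,f_2\in\BV(\R)$ have mutually
singular derivatives. Then
$$
\underline L_\gamma(f_1)+\underline L_\gamma(f_2)\le\underline L_\gamma(f_1+f_2)
\le\overline L_\gamma(f_1+f_2)\le\overline L_\gamma(f_1)+\overline L_\gamma(f_2).
$$
\end{lemma}

\begin{proof}
By inner regularity and Lemma~\ref{cont}, we may assume that $Df_1$ and $Df_2$ are
supported in compact subsets of $[-R,R]$ at a distance $\eta>0$ from each other.
On pairs with $|x-y|<\eta$, at most one of $f_1$ and $f_2$ has a nonzero increment.
These pairs therefore contribute equally to $\Phi_\gamma(\lambda;f_1+f_2)$ and to
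$\Phi_\gamma(\lambda;f_1)+\Phi_\gamma(\lambda;f_2)$. If $\gamma>0$, the remaining
pairs contribute nothing for large $\lambda$. If $\gamma<-1$, they contribute at
most $2\lambda\int_\eta^\infty(2R+t)t^{\gamma-1}\,dt=O(\lambda)$ to each functional.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{neg}]
By \eqref{slice1}, \eqref{slice2}, the reverse Fatou lemma, and dominated
convergence, it suffices to treat $n=1$.

We begin with the first inequality. Let $g(x):=|Df|((-\infty,x])$ and $J:=\|f\|$.
The increments of $g$ dominate those of $f$, so it is enough to estimate
$\Phi_\gamma(\lambda;g)$. For $t,L\in(0,\infty)$, define
$P(t,L):=|\{x:\ g(x+t)-g(x)>L\}|$ and
$$
H(t,L):=\frac1t\int_\R[g(x+t)-g(x)-L]_+\,dx=\frac1t\int_L^\infty P(t,l)\,dl.
$$
The integrand $[g(x+t)-g(x)-L]_+$ is the length of $\{s:\ g(x)<s<g(x+t)-L\}$.
For $s\in(0,J-L)$, let $\rho(s,L):=\inf\{g>s+L\}-\sup\{g<s\}\ge0$. The Tonelli
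theorem gives
$$
H(t,L)=\int_0^{(J-L)_+}\left[1-\frac{\rho(s,L)}t\right]_+ds.
$$
Hence $0\le H\le J$, and $H$ is nondecreasing in $t$. Let
$\phi(t):=\lambda t^{1+\gamma}$, which is decreasing, and let $h(t):=H(t,\phi(t))$.
For $t<t'$,
$$
h(t')-h(t)\ge H(t,\phi(t'))-H(t,\phi(t))\ge[\phi(t)-\phi(t')]\frac{P(t,\phi(t))}t.
$$
So $h$ is nondecreasing, and $h'(t)\ge|1+\gamma|\lambda t^{\gamma-1}P(t,\phi(t))$
for almost every $t$. Therefore
$$
\Phi_\gamma(\lambda;g)=2\lambda\int_0^\infty t^{\gamma-1}P(t,\phi(t))\,dt
\le\frac{2J}{|1+\gamma|}.
$$

Now write $f=f^a+f^s$ with $Df^a=D^af$ and $Df^s=D^sf$. Lemma~\ref{add},
\eqref{W11} for $f^a$, and the first inequality for $f^s$ give
$\overline L_\gamma(f)\le L^0_\gamma(f)$. A direct computation shows that
$\Phi_\gamma(\lambda;J\one_{(b,\infty)})=2|J|/|1+\gamma|$ for any $J,b\in\R$ and
$\lambda>0$. If $D^cf=0$, then $f^s$ is a limit in $\BV(\R)$ of finite sums of such
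functions with distinct jump points. Lemmas~\ref{add} and~\ref{cont} now give the
asserted limit.
\end{proof}

\begin{remark}
The reduction to a convexity property of monotone functions is in the spirit of
Lahti's proof of \eqref{lahti}, which proceeds by induction on step functions.
\end{remark}

We can now say when the bounds \eqref{lahti} and Theorem~\ref{neg} describe the
typical behavior of the functional.

\begin{corollary}\label{rigid}
Let $\gamma\in\R\setminus[-1,0]$ and $f\in\BV(\Rn)$. Then
$$
\lim_{S\to\infty}\frac1S\int_0^S
\left|\Phi_\gamma(e^{\iota s};f)-L^0_\gamma(f)\right|ds=0
$$
if and only if $d_f(\cdot,r)\to n-1$ in $|D^sf|$-measure as $r\to0^+$.
\end{corollary}

\begin{proof}
By \eqref{lahti} or Theorem~\ref{neg}, either the negative or the positive part of
$\Phi_\gamma(e^{\iota s};f)-L^0_\gamma(f)$ tends to $0$. So the first condition is
equivalent to $\mathcal L_\gamma(f)=L^0_\gamma(f)$. By \eqref{karamata},
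Theorem~\ref{asym}, and Lemma~\ref{dim}(iii), it is then equivalent to
$$
\lim_{\eps\to0^+}\int_0^\infty\int_{\Rn}\left[
e^{-\sigma|\gamma+n-d_f(z,e^{-\sigma/\eps})|}-e^{-\sigma|\gamma+1|}\right]
d|D^sf|(z)\,d\sigma=0.
$$
Convergence in measure implies this. Conversely, suppose that, for some $\delta>0$
and arbitrarily small $\eps$, we have $d_f(z,e^{-1/\eps})>n-1+\delta$ on a set of
$|D^sf|$-measure greater than $\delta$. By Lemma~\ref{dim}(iv), on this set
$d_f(z,e^{-\sigma/\eps})>n-1+\delta/2$ for any $\sigma\in[1,1+\frac\delta{2n}]$.
The above integrand has constant sign, so the integral does not tend to $0$.
\end{proof}

\section{Applications to Specific Functions}\label{s5}

Throughout this section, $\gamma\in\R\setminus[-1,0]$.

\subsection{Self-Similar Functions}

Let $N\ge2$ and $S_i(x):=r_ix+b_i$ with $r_i\in(0,1)$ for $i\in\{1,\ldots,N\}$.
Assume that the intervals $S_i([0,1])$ lie in $[0,1]$ and have disjoint interiors.
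Let $p_i\in(0,1)$ satisfy $\sum_ip_i=1$, let $\mu$ be the probability measure with
$\mu=\sum_ip_i(S_i)_\#\mu$, and let $g(x):=\mu((-\infty,x])$. It is known (see
\cite{gh,fh}) that the local dimension of $\mu$ exists $\mu$-almost everywhere and
equals
$$
d:=\frac{\sum_ip_i\log p_i}{\sum_ip_i\log r_i}\in(0,1].
$$
Hence $\mathcal L_\gamma(g)=2/|\gamma+1-d|$ by Theorem~\ref{main}. We call $g$
\emph{non-lattice} for $\gamma$ if the numbers $\log p_i-(1+\gamma)\log r_i$
generate a dense subgroup of $\R$.

\begin{theorem}\label{ss}
If $g$ is non-lattice for $\gamma$, then
$$
\lim_{\lambda\to\lambda_\gamma}\Phi_\gamma(\lambda;g)=\frac2{|\gamma+1-d|}.
$$
Moreover, the function $f(x):=g(\max_j|x_j|)$ on $\Rn$ satisfies
$$
\lim_{\lambda\to\lambda_\gamma}\Phi_\gamma(\lambda;f)
=\frac{\kappa_n}{|\gamma+1-d|}\|f\|.
$$
\end{theorem}

\begin{proof}
For a word $w$ in $\{1,\ldots,N\}$, let $S_w$, $r_w$, and $p_w$ be the
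corresponding composition and products. Let
$\alpha:=\min_i\frac{\log p_i}{\log r_i}\in(0,1]$. Given $t\in(0,1)$, consider the
words $w$ at which $r_w$ first becomes at most $t$. An interval of length $t$ meets
boundedly many of the intervals $S_w([0,1])$, and $p_w\le t^\alpha$ for each of
them. Hence $|g(x)-g(y)|\le H|x-y|^\alpha$ for some constant $H$ and all $x,y\in\R$.

We have $g=\sum_ig_i$ with $g_i:=p_i\,g\circ S_i^{-1}$. A change of variables gives
$\Phi_\gamma(\lambda;g_i)=p_i\Phi_\gamma(\lambda r_i^{1+\gamma}/p_i;g)$. Let
$$
F(s):=\Phi_\gamma(e^{\iota s};g),\quad a_i:=\iota\log\frac{p_i}{r_i^{1+\gamma}},
\quad\text{and}\quad V(s):=F(s)-\sum_ip_iF(s-a_i).
$$
Then $F$ is bounded by Lemma~\ref{bound}, and
$V(s)=\Phi_\gamma(\lambda;g)-\sum_i\Phi_\gamma(\lambda;g_i)$ with $\lambda=e^{\iota s}$.

If no endpoint of any $S_i([0,1])$ lies between $x$ and $y$, then at most one $g_i$
has a nonzero increment, and the pair $(x,y)$ does not contribute to $V$. Also,
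$E_{\lambda,\gamma}[g_i]\subset E_{\lambda,\gamma}[g]$ for each $i$. Let
$t_0:=(H/\lambda)^{1/(1+\gamma-\alpha)}$. By the H\"older bound, a pair in
$E_{\lambda,\gamma}[g]$ satisfies $|x-y|<t_0$ if $\gamma>0$, and $|x-y|>t_0$ if
$\gamma<-1$. In both cases, the pairs of this kind that enclose a given point have
$|x-y|^{\gamma-1}\,dx\,dy$-measure $2t_0^{1+\gamma}/|1+\gamma|$. Thus
$$
|V(s)|\lesssim\lambda t_0^{1+\gamma}=Ht_0^\alpha
\sim e^{-\alpha s/|1+\gamma-\alpha|}.
$$

Let $k:=\sum_ip_i(\one_{[0,\infty)}-\one_{[a_i,\infty)})\in L^1(\R)$. The function
$k*F(s)=\sum_ip_i\int_{s-a_i}^sF$ is Lipschitz with derivative $V$. It therefore has
a limit as $s\to\infty$. The Fourier transform of $k$ at $\xi\ne0$ is
$(1-\sum_jp_je^{-ia_j\xi})/(i\xi)$, which is nonzero by the non-lattice assumption.
At $\xi=0$ it equals
$$
\sum_jp_ja_j=\iota(1+\gamma-d)\sum_jp_j\log\frac1{r_j}\neq0.
$$
Wiener's Tauberian theorem \cite[Chapter~II]{kor} now yields $\ell\in\R$ such that
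$h*F(s)\to\ell\int_\R h$ as $s\to\infty$, for every $h\in L^1(\R)$.

Fix $\delta>0$. Since $e^{-\iota s}F(s)$ is monotone, $F(s)$ is at most $e^\delta$
times the mean of $F$ over one of the intervals $[s-\delta,s]$ and $[s,s+\delta]$,
and at least $e^{-\delta}$ times its mean over the other. Both means tend to $\ell$.
Letting $\delta\to0^+$, we obtain $F(s)\to\ell$. By Theorem~\ref{main},
$\ell=2/|\gamma+1-d|$.

We turn to the second assertion. Call $u\in\BV(\R)$ \emph{good} if
$\Phi_\gamma(\lambda;u)\to\ell\|u\|$ as $\lambda\to\lambda_\gamma$. Good functions
are preserved by nonconstant affine changes of the variable, by multiplication by
constants, and by addition of constants. By Lemmas~\ref{cont} and~\ref{add}, they
are also preserved by limits in $\BV(\R)$ and by sums with mutually singular
derivatives. Up to a $\mu$-null set, any interval $I$ is a countable union of
intervals $S_w([0,1])$ with disjoint interiors. Hence
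$x\mapsto\mu(I\cap(-\infty,x])$ is good.

By the coarea formula, $f\in\BV(\Rn)$. If all the coordinates of $\theta$ are
nonzero, then $s\mapsto\max_j|y_j+s\theta_j|$ is piecewise affine, with finitely many
pieces and nonzero slopes. So $f_{\theta,y}$ is good. The assertion follows from
\eqref{slice1}, \eqref{slice2}, and dominated convergence.
\end{proof}

\begin{remark}
Let $d\in(0,1)$. Choose $r_1,r_2\in(0,1)$ with $r_1^d+r_2^d=1$ and
$\log r_1/\log r_2$ irrational, and let $p_i:=r_i^d$. Then $g$ is non-lattice for
every $\gamma\notin[-1,0]$. Hence, in every dimension, each number strictly between
$\kappa_n/|\gamma|$ and $\kappa_n/|\gamma+1|$ is the ordinary limit of
$\Phi_\gamma(\lambda;f)/\|f\|$ for some $f$ with $Df=D^cf$.
\end{remark}

\subsection{Lattice Cantor Functions}

Let $g_r$ be the self-similar function with $N=2$, $S_1(x)=rx$, $S_2(x)=rx+1-r$, and
$p_1=p_2=\frac12$. Its local dimension is $d=\log2/\log(1/r)$. The next result shows
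that the averaging in Theorem~\ref{main}(i) is needed even for these functions.

\begin{proposition}\label{thin}
There exists $r_0>0$, depending on $\gamma$, such that $\Phi_\gamma(\lambda;g_r)$ has
no limit as $\lambda\to\lambda_\gamma$ for any $r\in(0,r_0)$.
\end{proposition}

\begin{proof}
Let $r\le\frac1{16}$. The $2^k$ intervals of generation $k\ge1$ have length $r^k$,
mass $2^{-k}$, and mutual distances at least $r^{k-1}/2$. Let $\rho:=r^{k-1/2}$ and
$\lambda_k:=2^{-k}\rho^{-1-\gamma}$, so that $\lambda_k\to\lambda_\gamma$. A pair at
distance $t$ lies in $E_{\lambda_k,\gamma}[g_r]$ precisely when the increment of
$g_r$ exceeds $2^{-k}(t/\rho)^{1+\gamma}$.

\emph{Case 1)} $\gamma>0$. If $t\ge r^{k-1}/2$, let $j\in\{0,\ldots,k-1\}$ be minimal
with $t\ge r^j/2$. The increment is then at most $2^{-j}$, while
$$
2^{-k}(t/\rho)^{1+\gamma}\ge2^{-k-1}r^{j-k+1/2}\ge2^{-j}.
$$
So a pair in the level set has $t<r^{k-1}/2$. The interval between its two points
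meets exactly one interval of generation $k$, and hence $t<\rho$. Therefore
$$
\Phi_\gamma(\lambda_k;g_r)\le2^{k+1}\lambda_k\int_0^\rho(t+r^k)t^{\gamma-1}\,dt
=\frac2{1+\gamma}+\frac{2\sqrt r}\gamma.
$$

\emph{Case 2)} $\gamma<-1$. Every pair that encloses an interval of generation $k$ and
has $\rho<t<r^{k-1}/2$ lies in the level set, and it encloses only one such interval.
Therefore
\begin{align*}
\Phi_\gamma(\lambda_k;g_r)&\ge2^{k+1}\lambda_k\int_\rho^{r^{k-1}/2}
(t-r^k)t^{\gamma-1}\,dt\\
&\ge\frac2{|1+\gamma|}\left(1-\sqrt r\right)\left[1-(2\sqrt r)^{|1+\gamma|}\right].
\end{align*}

If the limit existed, it would equal $2/|\gamma+1-d|$ by Theorem~\ref{main}. This
number exceeds $2/|1+\gamma|$ in Case~1) and falls below it in Case~2), by an amount
comparable to $1/\log(1/r)$. For small $r$ this contradicts the above estimates.
\end{proof}

\subsection{Generic Functions}

\begin{theorem}\label{generic}
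The set of all $f\in\BV(\Rn)$ for which $\mathcal L_\gamma(f)$ exists is closed and
nowhere dense in $\BV(\Rn)$.
\end{theorem}

\begin{proof}
The set is closed by Lemma~\ref{cont} and \eqref{karamata}. We first construct a
function outside it, using a Cantor set with varying ratios as in Lahti's example
\cite{l23}. Let $\ell_0:=1$. For $m!\le k<(m+1)!$, let $\ell_k:=\ell_{k-1}/4$ if $m$
is even and $\ell_k:=\ell_{k-1}/16$ if $m$ is odd. Starting from $[1,2]$, replace each
interval of length $\ell_{k-1}$ by its two end intervals of length $\ell_k$. Let
$\mu_0$ be the probability measure that gives mass $2^{-k}$ to each interval of
generation $k$, and let $v(x):=\mu_0((-\infty,|x|])$.

The support $K$ of $|Dv|$ is compact and has Lebesgue measure zero. By the coarea
formula, $|Dv|(E)=\int\mathcal H^{n-1}(E\cap\partial B(0,\rho))\,d\mu_0(\rho)$ for
Borel sets $E$. It follows that $|Dv|(B(z,r))\sim r^{n-1}2^{-k}$ for $z\in K$ and
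$\ell_k<r\le\ell_{k-1}$. Consequently,
$$
d_v(z,r)=n-1+\frac{k\log2}{\log(1/\ell_k)}+o(1)\quad\text{as }r\to0^+.
$$
Let $\eps_m:=1/(\sqrt m\,m!)$. For fixed $\sigma>0$ and $r=e^{-\sigma/\eps_m}$, we have
$k\sim\sqrt m\,m!$. So $d_v(z,r)$ tends to $n-\frac12$ along even $m$ and to
$n-\frac34$ along odd $m$. Thus $R_\eps(v)$ has the two distinct limit points
$\kappa_n\|v\|/|\gamma+\frac12|$ and $\kappa_n\|v\|/|\gamma+\frac34|$.

Now suppose that $\mathcal L_\gamma(f)$ exists. By the Tonelli theorem,
$|Df|(K+h)=0$ for almost every $h\in\Rn$. Fix such an $h$, and let
$f_\eta:=f+\eta v(\cdot-h)$ for $\eta>0$. Then $|Df_\eta|=|Df|+\eta|Dv(\cdot-h)|$.
Lemma~\ref{dim}(ii), applied to each of the two summands, gives
$$
R_\eps(f_\eta)=R_\eps(f)+\eta R_\eps(v)+o(1)\quad\text{as }\eps\to0^+.
$$
By Theorem~\ref{asym} and \eqref{karamata}, $R_\eps(f)$ converges, and hence
$\mathcal L_\gamma(f_\eta)$ does not exist. Since $\|f-f_\eta\|=\eta\|v\|$ is
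arbitrarily small, the set has empty interior.
\end{proof}

\end{document}
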